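\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\occ}{\mathrm{occ}}
\newcommand{\lab}{\mathrm{label}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\eps}{\varepsilon}
\newcommand{\List}{\mathcal{L}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Tight Bounds for Packed Substring Range Reporting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In substring range reporting we index a string of length $n$ whose positions carry labels from $[0,u]$. A query lists the $\occ$ occurrences of a pattern of length $m$ whose labels lie in a given range. Bille and G{\o}rtz achieved $O(m+\occ)$ time with $O(n(\log^\eps n+\log\log u))$ space. We prove the following for word size $w$.
\begin{itemize}
\item If the pattern is packed with $\alpha$ characters per word, queries can be answered in optimal $O(1+m/\alpha+\occ)$ time using $O(n+\frac nw\log^{1+\eps}n)$ words. The space is never more than $O(n\log^\eps n)$, and it is linear when $w\ge\log^{1+\eps}n$.
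\item For fully packed patterns this space is necessary in the cell probe model. With $t$ probes per occurrence, the best possible exponent $\eps$ is $\Theta(1/t)$.
\item For $w=\Theta(\log n)$, even $O(m+\occ)$ time requires $n(\log\log n)^{\Omega(1)}$ space if the query algorithm works with $O(1)$ registers and two stacks. The same holds for 2D range reporting.
\end{itemize}
Whether the last bound holds with unrestricted working memory remains open.
\end{abstract}

\section{Introduction}
A suffix tree lists the occurrences of a pattern in optimal time and linear space. Many applications want only the occurrences that satisfy a range condition, for instance those in a given part of the string~\cite{MN}. Bille and G{\o}rtz~\cite{BG} reduced several such problems to \emph{substring range reporting} and solved it in $O(m+\occ)$ time.

Their result leaves two questions. The first concerns time. A word holds many characters of a small alphabet, so reading the pattern may take far less than $m$ time. The second concerns space, which is superlinear although the input has linear size. In this paper we reduce the query time to the time for reading the pattern and writing the output, and we determine the space that this requires.

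\subsection{Substring Range Reporting}
Let $S$ be a string of length $n$ in which position $i$ has an integer $\lab(i)\in[0,u]$. A query consists of a pattern $P$ of length $m$ and a range $[a,b]$. It asks for all positions $i$ such that $P$ occurs at $i$ and $a\le\lab(i)\le b$.

We use a word RAM with multiplication and word size $w=\Omega(\log(n+u))$. Space is counted in words unless stated otherwise, and logarithms are binary. The pattern is stored with $\alpha\ge1$ characters per word. Thus $\alpha=1$ is the unpacked setting, and $\alpha=\Theta(w/\log\sigma)$ is full packing for an alphabet of size $\sigma$.

For $w=\Theta(\log u)$ and constants $\eps,\delta>0$, the structure of~\cite{BG} has $O(n(\log^\eps n+\log\log u))$ space, $O(n(\log n+\log^\delta u))$ expected preprocessing time, and $O(m+\occ)$ query time. It stores a 1D range reporting structure at each suffix tree node down to string depth $\log\log u$. Longer patterns go to a 2D structure, whose $O(\log\log u)$ search time is hidden in the $O(m)$ term. For packed patterns the threshold would have to be $\alpha\log\log u$, at a cost of up to $n\alpha\log\log u$ words. Gagie and Gawrychowski~\cite{GG} later improved the counting variant for small alphabets, and pointed out that $O(m)$ time need not be optimal. We show the following.

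\begin{theorem}\label{thm:main}
For any constant $0<\eps\le1$, substring range reporting can be solved with
\begin{itemize}
\item $O(n+\frac nw\log^{1+\eps}n)$ space,
\item $O(n\log n+nw^\eps\min\{\alpha,\log n\})$ expected preprocessing time, and
\item $O(1+m/\alpha+\occ)$ worst-case query time, where the hidden constant is $O(1/\eps)$.
\end{itemize}
\end{theorem}

For $\alpha=1$ this gives the preprocessing and query times of~\cite{BG} without the $n\log\log u$ term in the space. With full packing the query time is optimal, at the price of slower preprocessing.

We keep the division into short and long patterns from~\cite{BG}. However, we store one list per heavy path of the suffix tree instead of one per node, and we spend only a few bits on each list entry. Entries are recovered by ball inheritance~\cite{Chazelle,CLP}. For short patterns, weak prefix search~\cite{ABR,BBPV} replaces predecessor search.

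\subsection{Lower Bounds}
Chien et al.~\cite{CHSV} proved a superlinear space bound for position-restricted searching on a pointer machine. We know of no such bound for substring range reporting on the RAM. We show that Theorem~\ref{thm:main} is tight in the cell probe model, where only memory accesses are charged. Query algorithms are deterministic throughout.

\begin{theorem}\label{thm:lower}
Let $u\ge n$, let $w\ge\log n$, and let $t\ge1$ be an integer. Suppose a data structure for labeled binary strings answers every query with $m\le\log n$ using at most $t(1+\occ)$ probes. Then its size in bits is
$$\Omega\Bigl(t^{-5}\,n\log n\,(\log n/\log w)^{1/(9t)}\Bigr).$$
\end{theorem}

Let $t$ be constant and $w=\Theta(\log u)$. The labels alone need $\Omega(n)$ words, so Theorem~\ref{thm:lower} gives $\Omega(n+\frac nw\log^{1+1/(10t)}n)$ words for every word size. This is the bound of Theorem~\ref{thm:main}, up to a constant factor in $\eps$. In particular, optimal time for fully packed patterns can be combined with linear space if and only if $w\ge\log^{1+\Omega(1)}n$.

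Theorem~\ref{thm:lower} does not apply to $O(m+\occ)$ time, since a query may then process many occurrences together. Gr{\o}nlund and Larsen~\cite{GL} identify the same obstacle for 2D range reporting. We overcome it for the following class of algorithms.

A \emph{stack algorithm} has free access to the query, a state of $O(w)$ bits, and two unbounded stacks of $O(w)$-bit items. A step probes a cell, pushes, pops, reports an occurrence, or halts. The action is an arbitrary function of the query and the state. The next state is an arbitrary function of these and of the value read. The class contains all recursive RAM programs with $O(1)$ variables per call that only read the data structure, including the query algorithm of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:stack}
Let $u\ge n$, let $w=\Theta(\log n)$, and let $t\ge1$ be an integer constant. Suppose a stack algorithm answers every query with $m\le\log n$ on labeled binary strings within $2^{\sqrt{\log n}}+t\cdot\occ$ steps. Then its data structure uses $\Omega(n(\log\log n)^{1/(432t)})$ space. The same holds for 2D range reporting on $n$ points in an $n\times n$ grid.
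\end{theorem}

Both proofs adapt the probe elimination that Gr{\o}nlund and Larsen~\cite{GL} developed for ball inheritance. Kempa and Kociumaka~\cite{KK} recently transferred that bound to suffix arrays. We need a version that tolerates nondeterministic advice. The main new step is in Theorem~\ref{thm:stack}, where we extract from a long computation a procedure that finds a single occurrence with $O(t)$ probes and short advice.

We do not settle the space for $O(m+\occ)$ time. With unrestricted working memory, linear space is not excluded. For stack algorithms, a gap remains between the factors $(\log\log n)^{\Omega(1)}$ and $\log^\eps n$.

\subsection{Applications}
Bille and G{\o}rtz treat three problems. In \emph{position-restricted substring searching}, an occurrence must start in a query interval. In \emph{indexing substrings with intervals}, it must also start in one of a fixed set of intervals. In \emph{indexing substrings with gaps}, the query is two strings that must occur exactly $d$ characters apart, for a fixed $d$.

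\paragraph{Previous results} Let $w=\Theta(\log n)$. All three problems have $O(n\log^\eps n)$ space and $O(m+\occ)$ query time~\cite{BG}. For the first, Gao, He, and Nekrich~\cite{GHN} obtain $O(m/\log_\sigma n+\log m+\log\log\sigma+\occ)$ time in the same space. Their preprocessing time, $O(n\sqrt{\log n})$, is better than ours.

\paragraph{Our results} We remove the additive terms.
\begin{theorem}\label{thm:app}
Let $w=\Theta(\log n)$ and $\sigma=n^{O(1)}$. For any constant $\eps>0$, each of the three problems can be solved in $O(n\log^\eps n)$ space and $O(1+m/\log_\sigma n+\occ)$ query time, where $m$ is the total length of the packed query strings.
\end{theorem}

\section{Basic Concepts}
In this section and the next, $r=\lceil4/\eps\rceil$. We show the dependence on $r$ only in query times.

\subsection{Strings and Suffix Trees}
Let $T_S$ be the suffix tree of $S$. We use a smallest terminator so that every suffix is a leaf, and we identify leaves with positions. The \emph{string depth} of a node is the length of the string it spells. The \emph{locus} of $P$ is the highest node whose string starts with $P$. Its leaves are the occurrences of $P$, and they form an interval in lexicographic order. In $O(n\log n)$ time we build $T_S$, these intervals, and a linear-space structure for constant-time lowest common ancestor queries.

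Connecting each internal node to a child with the most leaves partitions $T_S$ into \emph{heavy paths}. Each heavy path ends in a leaf, and a root-to-leaf path meets at most $\log n+1$ heavy paths.

\subsection{Searching in Few Bits}
We use the following known results. Lookup tables are shared between instances. The most and least significant set bits of a word can be found in constant time~\cite{FW}.

\begin{lemma}\label{lem:known}
The following structures exist. Each may use $O(1)$ additional words.
\begin{enumerate}[(i)]
\item A map from $N$ keys of $O(w)$ bits to $d$-bit values, $1\le d=O(w)$, in $O(Nd)$ bits, with constant lookup time and $O(N+\log w)$ expected construction time. Other keys return arbitrary values. (Minimal perfect hashing~\cite{HT}.)
\item An increasing sequence of $n$ integers in $[0,2^dn)$, $1\le d=O(\log n)$, in $O(nd)$ bits, with constant access time and $O(n)$ construction time. (Elias--Fano coding; see~\cite{GV}.)
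\item For an array of length $N$, an $O(N)$-bit structure, built in $O(N)$ time, that finds the index of a maximum in any range in constant time without accessing the array~\cite{FH}.
\item Predecessor search on $N$ keys of $O(w)$ bits in $O(\log w)$ time, with $O(Nw)$ words and $O(Nw)$ expected construction time~\cite{Willard}.
\end{enumerate}
\end{lemma}

The next lemma is a variant of the weak prefix search of Belazzougui et al.~\cite{BBPV}. We include a proof because we need the construction time.

\begin{lemma}\label{lem:prefix}
Consider a sorted list of $N$ bit strings of length at most $\kappa=O(w)$. For a string $p$, let $I(p)$ be the interval of indices of the strings that start with $p$. There is a structure of $O(Nw^{1/r}\log w+w)$ bits, built in $O(Nw^{1/r}+\log w)$ expected time, that computes $I(p)$ in $O(r)$ time and one access to the list.
\end{lemma}
\begin{proof}
Call $p$ a \emph{prefix} if $I(p)\ne\emptyset$. Let $e(p)$ be the length of the longest common prefix of the strings in $I(p)$. A prefix $p'$ extending $p$ has $I(p')=I(p)$ exactly when $|p'|\le e(p)$. The prefixes with equal intervals form a chain, and there are fewer than $2N$ chains.

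Let $g=\lceil(\kappa+1)^{1/r}\rceil$. Mark the empty string. For each chain and each $0\le h<r$, mark the $g$ shortest members whose length is divisible by $g^h$. Let $p_h$ be $p$ truncated to the largest length divisible by $g^h$, so that $p_0=p$ and $p_r$ is empty. If $p$ is a prefix and $I(p_h)\ne I(p_{h+1})$, then $p_h$ is marked, because $|p_h|-|p_{h+1}|<g^{h+1}$.

Call a prefix \emph{large} if its interval has at least $w^2$ elements. There are $O(N/w)$ large prefixes. The \emph{anchors} are the empty string, the large prefixes, and the prefixes that extend a large one by one bit. We store the intervals of all anchors using Lemma~\ref{lem:known}(i). For each marked $q$ we store, in the same way, $e(q)$ and the length of the longest anchor $q'$ that is a prefix of $q$. If $q'\ne q$, then $q'$ is not large, and we also store the endpoints of $I(q)$ as offsets in $I(q')$. This is $O(\log w)$ bits for each of $O(Ng)$ marked strings. All values can be computed by traversing the compacted trie of the list.

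To answer a query, start with $q$ empty. For $h=r-1,\dots,0$, set $q=p_h$ if $|p_h|>e(q)$. If $p$ is a prefix, then after each step $q$ is marked and $I(q)=I(p_h)$, so we obtain $I(p)$ from the stored values. Finally, we check that the result is a valid interval whose first string starts with $p$. If it is not, $I(p)$ is empty.
\end{proof}

\begin{lemma}\label{lem:next}
A sequence of $N$ integers in $[0,w^2]$ can be stored in $O(N\log w+w)$ bits, in $O(N)$ time, so that the nearest entry of value at least $d$ to the left or right of a given index is found in constant time.
\end{lemma}
\begin{proof}
Cut the sequence into blocks of length $w^3$. At each boundary between two blocks, store the answers for all $d$. This takes $O(N)$ bits and two sweeps. On each block build a tree of degree $\lceil\sqrt w\rceil$ and constant height. A node stores the maxima of its children in consecutive $O(\log w)$-bit fields, which fit in $O(1)$ words. A subtraction compares all fields with $d$ at once, and a most or least significant bit operation selects the nearest child that qualifies. A query walks up and down the tree, and uses the answer stored at the boundary if the block contains none.
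\end{proof}

Packed suffix tree search in optimal time is known, see for example~\cite{NN}. It also follows directly from Lemma~\ref{lem:prefix}.

\begin{lemma}\label{lem:locus}
With $O(n)$ space and $O(n\log n+nw^\eps)$ expected preprocessing time, we can find the locus of $P$, or conclude that $P$ does not occur, in $O(r(1+m/\alpha))$ time.
\end{lemma}
\begin{proof}
Cut each suffix into chunks of $\alpha$ characters, the last possibly shorter. Build the compacted trie of these chunk sequences from the suffix array and its longest common prefix values. Each node stores its string depth, its interval of suffixes, and Lemma~\ref{lem:prefix} on the first chunks of its outgoing edges.

We descend with the chunks of $P$ and skip the rest of each edge. Any chunk but the last matches at most one edge. The descent ends at a node of string depth at least $m$, or with the last chunk, which selects consecutive children. Either way we get an interval of suffixes, and it is the correct one if $P$ occurs. We compare $P$ with one of these suffixes, a word at a time. If it matches, the locus is the lowest common ancestor of the ends of the interval.
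\end{proof}

\section{Substring Range Reporting}
This section proves Theorem~\ref{thm:main}. We may assume that labels are distinct, by replacing $\lab(i)$ with $n\cdot\lab(i)+i-1$ and $[a,b]$ with $[na,nb+n-1]$. We treat labels as bit strings of a common length $O(w)$.

\subsection{The Data Structure}
For a heavy path $\pi$, let $\List_\pi$ be the list of leaves below its top node, sorted by label. The lists have total length $O(n\log n)$. The \emph{height} of $x\in\List_\pi$ is the string depth of the lowest node of $\pi$ on the path from the root to $x$. If the locus of $P$ lies on $\pi$, then
\begin{equation}\label{eq:height}
\text{the occurrences of $P$ are the entries of $\List_\pi$ of height at least $m$.}
\end{equation}

The lists are too long to store explicitly. We represent them by combining heavy path codes~\cite{AGKR}, the ordering of the wavelet matrix~\cite{CNO}, and the skips used for ball inheritance~\cite{Chazelle,CLP}.

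\begin{lemma}\label{lem:access}
With $O(nw+n\log^{1+1/r}n)$ bits and $O(n\log n)$ preprocessing time, we can access any entry of any list $\List_\pi$ in $O(r)$ time.
\end{lemma}
\begin{proof}
Let $E(i)$ be the prefix-free Elias code of $i\ge1$, which has $2\lfloor\log i\rfloor+1$ bits. The heavy path of the root gets the empty code. Number the paths that hang off a path $\pi$ as $\pi_2,\pi_3,\dots$ by decreasing list length. Set $\code(\pi_i)=\code(\pi)E(i)$, and give the leaf of $\pi$ the code $\code(\pi)E(1)$. Since $i\le2|\List_\pi|/|\List_{\pi_i}|$, the code lengths telescope to $O(\log n)$. Pad the leaf codes with zeros to a common length $H=O(\log n)$. The leaves whose codes start with $\code(\pi)$ are exactly the entries of $\List_\pi$.

Let $A_0$ be the array of all leaves sorted by label, indexed from $0$. Let $A_j$ be $A_{j-1}$ stably sorted by the $j$th code bit. For $j=|\code(\pi)|$, the list $\List_\pi$ is a contiguous part of $A_j$. We store $j$ and the start of this part for every $\pi$, and we store $A_0$.

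Let $g=\lceil(H+1)^{1/r}\rceil$. For $1\le j\le H$, obtain $j'$ from $j$ by clearing its lowest nonzero base-$g$ digit. Let $c(x)$ be the number formed by bits $j,j-1,\dots,j'+1$ of the code of $x$, most significant first. Then $A_j$ is $A_{j'}$ stably sorted by $c$. Hence, writing $x=A_j[i]=A_{j'}[i']$, the map $i\mapsto n\,c(x)+i'$ is increasing, with values below $2^{j-j'}n$. We store it using Lemma~\ref{lem:known}(ii). It turns an index in $A_j$ into an index in $A_{j'}$ in constant time, and at most $r$ such steps lead to $A_0$.

At most $H/g^h$ values $j$ have their lowest nonzero digit in place $h$, and for these $j-j'<g^{h+1}$. The maps therefore take $O(rnHg)$ bits. Each array and each map is built in $O(n)$ time.
\end{proof}

Let $D=\alpha\lceil\log w\rceil\le w^2$. Call a heavy path \emph{shallow} if its top node is the root or has a parent of string depth less than $D$. A leaf belongs to the lists of at most $D+1$ shallow paths. The data structure has the following parts.
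\begin{itemize}
\item The suffix tree, the labels, and the structures of Lemmas~\ref{lem:locus} and~\ref{lem:access}. Each node points to its heavy path.
\item For every list, a range maximum structure on the heights, and a predecessor structure on every $w^2$th label (Lemma~\ref{lem:known}(iii) and (iv)).
\item For the list of every shallow path, Lemma~\ref{lem:prefix} on the labels, and Lemma~\ref{lem:next} on the heights capped at $D$.
\end{itemize}
The last two parts use $O(1)$ words per path and $O(w^{1/r}\log w)=O(w^{2/r})$ bits per entry. If $w\le\log^2n$, then $w^{2/r}\le\log^\eps n$. Otherwise $w^{2/r}\log n\le w$. In both cases the total is $O(nw+n\log^{1+\eps}n)$ bits, as claimed.

Each height is computed by one lowest common ancestor query, so the first two parts take $O(n\log n+nw^\eps)$ expected time to build. The shallow lists have total length $O(n\min\{D,\log n\})$, so the third part takes $O(nw^\eps\min\{\alpha,\log n\})$ expected time.

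\subsection{Substring Range Queries}
We first find the locus $v$ of $P$, and stop if there is none. Let $\pi$ be the heavy path of $v$. The labels in $[a,b]$ occupy an interval $J$ of $\List_\pi$. By~\eqref{eq:height} we must report the entries of $J$ of height at least $m$.
\begin{enumerate}[(i)]
\item Suppose $m\le D$. Then $\pi$ is shallow. We do not compute $J$, but only one index in it. If $a=b$, we compute $I(a)$. Otherwise let $p$ be the longest common prefix of $a$ and $b$. If some label in $[a,b]$ starts with $p0$, then the last index of $I(p0)$ is in $J$. If some label in $[a,b]$ starts with $p1$, then the first index of $I(p1)$ is in $J$. By testing these two candidates we find an index in $J$ or learn that $J$ is empty.

From this index, itself included, we visit the entries of height at least $m$ in both directions using Lemma~\ref{lem:next}. In each direction we stop at the first label outside $[a,b]$. The time is $O(r(1+\occ))$.

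\item Suppose $m>D$. We compute $J$ by predecessor search on the sampled labels, followed by binary search among $w^2$ entries. This takes $O(r\log w)=O(rm/\alpha)$ time. We then access an entry of maximum height in $J$ and test whether it lies below $v$. If it does, we report it and recurse on both sides. If not, the interval contains no occurrence. This takes $O(r(1+\occ))$ time.
\end{enumerate}
Together with Lemma~\ref{lem:locus}, a query takes $O(r(1+m/\alpha+\occ))$ time. Theorem~\ref{thm:main} follows.

\section{Applications}
We apply Theorem~\ref{thm:main} with $u=n$ to the reductions of~\cite[Section~4]{BG}. For position-restricted searching, $\lab(i)=i$. For indexing with intervals, $\lab(i)=i$ inside the given intervals and $\lab(i)=0$ elsewhere. In both cases the query is unchanged.

For indexing with gaps, $\lab(i)$ is the lexicographic rank of the reversed prefix $S[1,i-d-1]$, or $0$ if $i\le d+1$. A query $(P_1,P_2)$ becomes a query for $P_2$ with the range of ranks of those reversed prefixes that start with the reverse of $P_1$. We reverse $P_1$ by table lookup in constant time per word, and find the range by Lemma~\ref{lem:locus} on the reverse of $S$. This gives Theorem~\ref{thm:app}. Our lower bounds use arbitrary labels and make no claim about these three special cases.

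\section{Lower Bounds}
A data structure now consists of $s\le2^w$ cells of $w$ bits, and $n$ is sufficiently large.

\subsection{Preliminaries}
Let $\ell$ be the largest integer with $2^\ell+\ell-1\le n$, and let $N=2^\ell=\Theta(n)$. The string $S$ is fixed. It starts with a de Bruijn string, which contains every $x\in\{0,1\}^\ell$ exactly once, and it is padded with zeros. We call each $x$ a \emph{point} and identify it with its position in the de Bruijn string. Point $x$ gets a label $y_x\in\{0,1\}^\ell$, and all other positions get the label $N$. An \emph{input} is thus a string $y$ of $N\ell$ bits.

For a \emph{level} $1\le i\le\ell/2$, the \emph{window} of $x$ is the $\ell$-bit string
$$W_i(x)=x[1,i]\;y_x[1,\ell-i].$$
A single query, with a pattern of length $i$, reports all points with a given window.

A \emph{decoder} is a deterministic procedure, the same for all inputs, with free access to an input-dependent string $K$. A \emph{call} to it consists of a level $i$, an $\ell$-bit string $W$, and $\lambda$ bits of advice. The decoder makes $t$ probes and outputs a point. For a set $I$ of levels, the call \emph{serves} the pair $(x,I)$ if $i\in I$, $W=W_i(x)$, and the output is $x$. Other calls may output anything.

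The following lemma is our version of the probe elimination in~\cite{GL}. The use of queries that meet in a cell to compress the input also appears in Golynski's work~\cite{Golynski}.

\begin{lemma}\label{lem:elim}
There is an absolute constant $c_0$ with the following property. Let $B\ge2$ be an integer, let $L=B^t$, and suppose that $\beta=\lfloor\ell/(2L)\rfloor\ge c_0(\lambda+\log w)$. Divide the levels $1,\dots,L\beta$ into $L$ \emph{bands} of $\beta$ consecutive levels. Suppose that for at least half of the inputs there are memory contents and a string $K$ with $|K|\le N\ell/(96t)^2$ such that at least half of the pairs $(x,I)$, with $I$ a band, are served by some call. Then $sw=\Omega(BN\ell/t^5)$.
\end{lemma}
\begin{proof}
Let $\gamma=1/(24t)$, and assume that $sw\le\gamma^4BN\ell/(64t)$. We show that each of the inputs in the statement has a description of at most $N\ell-2$ bits. This is impossible for half of all inputs. Note that $t\le\log\ell$, that $w\le2^{\ell/4}$, and that there are at most $\ell N2^\lambda$ calls.

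Arrange the bands as the leaves of a complete $B$-ary tree. A node of height $h$ is an \emph{$h$-band}, and it covers $\beta_h=\beta B^h$ levels. We construct sets of cells $\emptyset=C_0\subseteq C_1\subseteq\cdots$, adding at most $N/w+s/(\gamma^2B)+1$ cells in each of at most $t$ rounds. A call is \emph{$h$-alive} if its first $h$ probes are in $C_h$. Let $f_h$ be the fraction of pairs $(x,I)$, with $I$ an $h$-band, that are served by an $h$-alive call. Then $f_0\ge1/2$.

Every description starts with a \emph{header} containing $h$, $K$, and the addresses and contents of the cells in the current set $C_h$. Its length is at most
$$\gamma^2N\ell/16+\gamma^2N\ell/32+O(tN+tw)\le\gamma^2N\ell/8.$$
The header determines the $h$-alive calls. It also determines their next probes if $h<t$, and their outputs if $h=t$. It suffices to save $\gamma^2N\ell/4-O(N)$ bits on $y$, given the header.

\emph{One round.} Let $h<t$. The \emph{next cell} of an $h$-alive call is the cell of its $(h+1)$st probe. A cell is \emph{popular} if it is the next cell of more than $\ell w2^\lambda$ such calls. At most $N/w$ cells are popular.

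For each pair counted by $f_h$, fix an $h$-alive call that serves it. For an $(h+1)$-band $J$, the \emph{representatives} of $(x,J)$ are the calls fixed for $x$ and the children of $J$. Call $(x,J)$ \emph{dense} if it has at least $4\gamma B$ representatives. At least a fraction $f_h-4\gamma$ of the pairs are dense. A dense pair \emph{collides} if its representatives have fewer than $\gamma B$ distinct next cells, none of them popular.

Suppose first that less than a fraction $\gamma$ of all pairs $(x,J)$ collide. Form $C_{h+1}$ by adding to $C_h$ the popular cells and $\lceil s/(\gamma^2B)\rceil$ independent random cells. A dense pair that does not collide then has an $(h+1)$-alive representative, except with probability at most $e^{-1/\gamma}\le\gamma$. So some choice gives $f_{h+1}\ge f_h-6\gamma$, and we continue with the next round.

Suppose instead that at least a fraction $\gamma$ collide. Order the representatives of a colliding pair $(x,J)$ by decreasing level. Start at the first, \emph{jump} to the last one with the same next cell, restart at the following representative, and so on. Different jumps have different next cells, so there are fewer than $\gamma B$ jumps. A jump that covers $e$ representatives, from level $i$ down to level $i'$, has $i-i'\ge(e-2)\beta_h$. The differences $i-i'$ therefore sum to at least $2\gamma B\beta_h$.

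We describe a jump by $i$, the advice of its first call, and the index of its last call among the $h$-alive calls with the same next cell. That cell is not popular, so this takes $O(\lambda+\log w)\le\beta$ bits, including a continuation flag. Given $x$ and $y_x[1,\ell-i]$, we can recover the first call, then its next cell, and then the last call. The window of the last call contains $y_x[1,\ell-i']$. Hence the $i-i'$ bits $y_x[\ell-i+1,\ell-i']$ can be omitted.

For each $x$ in turn, we write its jumps in order of decreasing level, followed by the bits of $y_x$ that are not omitted. The omitted ranges are disjoint, and $y_x$ can be decoded from left to right. Each colliding pair saves at least $2\gamma B\beta_h-\gamma B\beta=\gamma B(2\beta_h-\beta)\ge\gamma\beta_{h+1}$ bits. There are at least $\gamma NL\beta/\beta_{h+1}$ colliding pairs, and $L\beta\ge\ell/4$. We thus save $\gamma^2N\ell/4-O(N)$ bits, as required.

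\emph{After the last round.} If the first case occurs in all $t$ rounds, then $f_t\ge1/2-6\gamma t=1/4$. There is only one $t$-band, so at least $N/4$ points are served by $t$-alive calls. At most $N/8$ points are the output of more than $8\ell2^\lambda$ such calls. For each of the remaining $N/8$ or more points $x$, we write the index of a serving call among the $t$-alive calls that output $x$. This takes at most $\beta\le\ell/4$ bits and reveals the first $\lceil\ell/2\rceil$ bits of $y_x$. With one flag per point, we save $N\ell/32-N$ bits, which is again enough.
\end{proof}

\subsection{Packed Patterns}
We now prove Theorem~\ref{thm:lower}. Let $B=\lfloor(\ell/(16c_0\log w))^{1/(9t)}\rfloor$. If $B<2$, the claim follows from $sw\ge N\ell$, which holds because the answers determine $y$. Otherwise we apply Lemma~\ref{lem:elim} with $9t$ probes, $\lambda=3$, and $K$ empty. The decoder runs the query for the given window for at most $9t$ probes, and outputs the reported point selected by the advice.

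For a random input, the expected number of other points with the window $W_i(x)$ is less than $2^{\ell-i}\cdot2^{-(\ell-i)}=1$. So the query for this window has $\occ\le8$ with probability at least $7/8$, and then it finishes within $9t$ probes. Take $i$ to be the first level of each band. By Markov's inequality, for at least half of the inputs, at least $3/4$ of the pairs are served. The lemma gives $sw=\Omega(BN\ell/t^5)$, which is the bound of Theorem~\ref{thm:lower}.

\subsection{Stack Algorithms}
We finally prove Theorem~\ref{thm:stack}. We cut the computations into short pieces, and publish in $K$ enough to follow a piece except for the steps that concern one point. A piece cannot be replayed without its starting state, which is too long to be given as advice. Instead, we show that most of the missing steps can be predicted from the earlier ones.

Hidden constants may depend on $t$ and on the sizes of the state and the stack items. We use the parameters
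$$T=\lfloor(\log\ell)^{1/3}\rfloor,\quad \rho=T^{-T},\quad \delta=\rho/T^2,\quad F=\lceil\ell^{1/4}\rceil,\quad \kappa=\lceil2\sqrt\ell\rceil,\quad k=2^\kappa.$$
We may assume that $s\le N\sqrt T$, since otherwise we are done. We will apply Lemma~\ref{lem:elim} with $48t$ probes and $B=\lfloor T^{1/(144t)}\rfloor$. Thus $L\le T^{1/3}$ and $\beta=\Omega(\ell/T^{1/3})$. In each band, select $F$ levels at pairwise distance at least $\ell^{2/3}$. From now on we consider only selected levels.

\paragraph{Boxes} A \emph{box} at level $i$ is a query that specifies $x[1,i]$ and $y_x[1,\ell-i-\kappa]$. The $N/k$ boxes of a level partition the points. Since $k\ge2^{\sqrt{\log n}}$, these queries take at most $N+tN\le2tN$ steps in total.

Call a point \emph{isolated} if no other point shares its boxes at two levels of the same band. For a random input, the expected number of other points that share the boxes of $x$ at levels $i<i'$ is at most $2^{\kappa+i-i'}\le2^{\kappa-\ell^{2/3}}$. Also, the size of a box is binomial with mean $k$. By the Markov and Chernoff bounds, a fraction $1-o(1)$ of the inputs have at most $2k$ points in every box and only $o(N)$ points that are not isolated. Fix such an input and its memory contents.

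\paragraph{Pieces} Form a graph on the steps of a query by joining consecutive steps, and joining each push to the matching pop. The graph has degree at most three. It is also planar: put the steps on a line, with the edges of one stack above it and those of the other below it. By Lipton and Tarjan~\cite{LT}, a bounded-degree planar graph with $R$ vertices has $O(R/\sqrt T)$ edges whose deletion leaves components of at most $T$ vertices. We call these components \emph{pieces}.

The \emph{seed} of a piece describes the edges among its steps, taken in time order, with $O(\log T)$ bits per step. It also contains the state or stack item carried by each deleted edge that enters the piece. Given the query, the seed, and access to the memory, we can \emph{replay} the steps of the piece in order. We extend replaying to all bit strings by aborting when a string is malformed. A seed has $O(Tw)$ bits. The seeds of one level have at most $\Lambda N$ bits in total, for some $\Lambda=O(\ell/\sqrt T)$.

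\paragraph{Special steps} For a point $x$ and a band $I$, consider the $F$ pieces that report $x$ at the levels of $I$. A cell is \emph{heavy} for $(x,I)$ if at least $\delta F$ of these pieces probe it. The \emph{cells of $x$} are those that are heavy for $x$ and some band. There are at most $LT/\delta\le T^2/\delta$ of them.

In a piece at a level of $I$, a probe is \emph{special} if its cell is heavy for $(x,I)$ for some $x$ that the piece reports. We choose one such $x$ as the \emph{owner} of the probe. A step that reports a point is also special, and is owned by that point. All other probes are \emph{ordinary}.

Let $C$ contain each cell independently with probability $1/T$. A piece \emph{survives} if all its ordinary probes are in $C$ and an independent coin comes up heads. We bias the coin so that the piece survives with probability exactly $\rho$.

\paragraph{Predicting special steps} Consider a surviving piece with a seed of length $d$. Let its special steps have times $\tau_1<\dots<\tau_e$ within the piece. Let $v_1,\dots,v_e$ be their actions, where an action is an address probed or a point reported. Let $\Sigma_0=\{0,1\}^d$. For $j\ge1$, let $\Sigma_j$ be the set of $d$-bit strings whose replay on the actual memory
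\begin{itemize}
\item performs $v_1,\dots,v_j$ at the times $\tau_1,\dots,\tau_j$, and
\item probes only cells of $C$ at all other times before $\tau_j$.
\end{itemize}
These sets decrease, and they all contain the true seed. Define the \emph{cost} of the $j$th special step to be $\log(|\Sigma_{j-1}|/|\Sigma_j|)$. The costs are nonnegative and sum to at most $d$.

Suppose we know the query, $d$, the times, the set $C$ with its contents, and $v_1,\dots,v_{j-1}$ with the contents of the cells among them. Then for every possible action $v$ we can compute the set that $\Sigma_j$ would be if $v_j=v$. These sets are disjoint subsets of $\Sigma_{j-1}$. Sort the actions by decreasing set size, breaking ties in a fixed way. The rank of $v_j$ is then at most $|\Sigma_{j-1}|/|\Sigma_j|$. Hence, with an Elias code,
\begin{equation}\label{eq:predict}
\text{a special step of cost $c$ can be specified by $2c+1$ bits.}
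\end{equation}

\paragraph{Usable levels} Call a level \emph{usable} for $x$ if the piece that reports $x$ survives, $x$ owns at most $48t$ probes in it, and the steps that $x$ owns have total cost at most $48\Lambda$.

At a fixed level, at most $N/24$ points own more than $48t$ probes. A surviving piece with seed length $d$ has at most $d/(48\Lambda)$ points that exceed the cost bound. So the expected number of points whose piece survives, but for which the level is not usable, is at most $\rho N/24+\rho N/48=\rho N/16$. By Markov's inequality, the expected fraction of pairs $(x,I)$ with $\rho F/2$ or more such levels is at most $1/8$.

Next fix $(x,I)$, and let $X$ count the survivors among its $F$ pieces. Its mean is $\rho F$. An ordinary probe of one of these pieces is not to a cell that is heavy for $(x,I)$. So each piece shares ordinarily probed cells with at most $T\delta F$ others, and $\mathrm{Var}(X)\le\rho F(1+T\delta F)$. By Chebyshev's inequality,
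$$\Pr[X<3\rho F/4]\le16\Bigl(\frac1{\rho F}+\frac1T\Bigr)=o(1).$$
Thus the expected fraction of pairs with at least $\rho F/4$ usable levels is at least $7/8-o(1)$.

Independently of the choices so far, let $Z$ contain each point with probability $p=\delta/T^3$. Call $(x,I)$ \emph{good} if, at some usable level of $I$, all other points reported by the piece of $x$ are in $Z$. If $x$ is isolated, these sets of other points are disjoint for different levels of $I$, and each has at most $T$ elements. If it also has $\rho F/4$ usable levels in $I$, the pair fails to be good with probability at most $\exp(-p^T\rho F/4)$. This is $o(1)$, because $p^T\rho=2^{-O(T^2\log T)}=\ell^{-o(1)}$. So the expected fraction of good pairs is at least $7/8-o(1)$.

\paragraph{The decoder} Let $K$ contain the set $C$ with its contents. For each point of $Z$, let it also contain the point, its label, and its cells with their contents. The expected length of $K$ is
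$$O\bigl(w(s/T+pNT^2/\delta)\bigr)=O(N\ell/\sqrt T).$$
By Markov's inequality we can fix the random choices so that $|K|=o(N\ell)$ and at least half of the pairs are good.

Let $(x,I)$ be good, as witnessed by level $i$. The window $W_i(x)$ determines the box of $x$. The advice gives $d$ and the times of the special steps in the piece of $x$. It then describes these steps in order, each with a flag that tells whether $x$ owns it.
\begin{itemize}
\item If another point owns the step, that point is in $Z$. We give its index among the at most $2k$ points of $Z$ in the box. We also say whether the step reports the point or probes one of its cells, and which cell. This takes $O(\sqrt\ell)$ bits, and the contents of the cell are in $K$.
\item If $x$ owns the step, we specify it by~\eqref{eq:predict}. If it is a probe, the decoder makes this probe to learn the contents. If it reports a point, that point is $x$, and the decoder outputs it.
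\end{itemize}
The decoder makes at most $48t$ probes, and we cut it off there on all other calls. The advice has $\lambda=O(\log w+T\sqrt\ell+\Lambda)=O(\ell/\sqrt T)$ bits, so $\lambda+\log w=o(\beta)$. Every good pair is served, and Lemma~\ref{lem:elim} gives
$$s=\Omega(BN)=\Omega\bigl(n(\log\log n)^{1/(432t)}\bigr).$$
Boxes are axis-parallel rectangles for the planar point set $\{(x,y_x)\}$, and we used no other queries. The bound therefore holds for 2D range reporting as well, and Theorem~\ref{thm:stack} follows.

\end{document}
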